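\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Kd}{K_{\mathrm{diag}}}
\newcommand{\Ka}{K_{\mathrm{ax}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\title[Selection of helices and chiral order in a spiral spin liquid]{On the selection of helices and the occurrence of chiral long-range order in a spiral spin liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

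\begin{document}

\begin{abstract}
The planar $J_1$-$J_2$-$J_3$ model on the square lattice is studied at positive temperature, on and near the line $J_2=2J_3$. On this line the wave vectors of the helical ground states fill a closed curve, and the model is a standard example of a spiral spin liquid. The main result is that the liquid does not persist at low temperature: for all $4<|J_1|/J_3<8$, every translation-invariant Gibbs state has chiral long-range order. Thermal fluctuations select either four diagonal or four axial wave vectors. The two regimes are separated by a first-order transition at which eight phases coexist, and whose asymptotic position is given by an explicit integral. No restriction is imposed on vortices. The proof combines a lattice version of the entropy method for the Aviles--Giga energy with a surface-order bound for partition functions in domains of arbitrary shape. It uses neither reflection positivity nor a cluster expansion.
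\end{abstract}

\maketitle

\section{Introduction}

We consider spin fields $u:\Z^2\to S^1$ at a small temperature $T>0$, with the formal energy
\begin{equation}\label{eq:F}
F_{\alpha,\gamma}(u)=-\alpha\sum_{\|x-y\|=1}u(x)\cdot u(y)+\gamma\sum_{\|x-y\|=\sqrt2}u(x)\cdot u(y)+\sum_{\|x-y\|=2}u(x)\cdot u(y).
\end{equation}
The sums run over unordered pairs and $\|\cdot\|$ is the Euclidean norm. The competition between the three terms favors helices $u(x)=e^{iQ\cdot x}$. For $\gamma=0$ and $0<\alpha<4$ there are four optimal wave vectors $Q$, corresponding to four chiralities. For $\gamma=2$ and $4<\alpha<8$, every point of the curve
\[
\cC=\{Q:\ \cos Q_1+\cos Q_2=\alpha/4\}
\]
is optimal. Systems with such a degeneracy are called spiral spin liquids \cite{Be07}. The basic question is whether they order at low temperature and, if so, which helices appear. We answer it for \eqref{eq:F}.

The variational theory of \eqref{eq:F} concerns $T=0$. For $\gamma=0$ it leads to singularly perturbed four-well energies. Chirality transitions are studied in \cite{CS15,CFO19}, microstructure in \cite{GZ23,GKZ}, and the competition between microstructure and vortices in \cite{Gi25}, which is the starting point of the present work. As noted there, the diagonal interaction changes the nature of the problem. Cicalese, Forster and Orlando \cite{CFO22} showed that for $\gamma=2$, in a joint limit of vanishing lattice spacing and $\alpha\uparrow8$, one obtains an energy of Aviles--Giga type, with a circle of wells.

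At positive temperature one expects \emph{order by disorder} \cite{Vi80,He89}: the helices around which the fluctuations have the largest entropy should be preferred. For spiral spin liquids this prediction rests on harmonic approximations and simulations, see e.g.\ \cite{Be07,Se16,GYR26}. The planar model \eqref{eq:F} with $\gamma=2$ was simulated in \cite{YR22} and, over the whole range $4<\alpha<8$, in \cite{Go24}. The latter work finds axial helices at low temperature for $\alpha\lesssim6.7$. For larger $\alpha$ it finds a liquid that freezes into a network of domain walls without a sign of broken symmetry, and it points out that equilibration is difficult in this regime.

The closest rigorous results known to us are those of Biskup, Chayes and Kivelson \cite{BCK04} on the $J_1$-$J_2$ antiferromagnet and of Biskup, Chayes and Nussinov \cite{BCN05} on the $120^\circ$ model. They derive order by disorder from spin-wave estimates in finite boxes, a strategy that we also use. Their passage to infinite volume relies on reflection positivity, which is not known for \eqref{eq:F} in the helical regime. We are not aware of an earlier proof of order in a spiral spin liquid.

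Let $4<\alpha<8$ and $\gamma=2+\kappa T$. We show that there is an explicit number $\kappa_*(\alpha)$ such that, for small $T$, the local wave vector in every ergodic Gibbs state is concentrated near a single point of $\cC$, namely
\[
(\pm q,\pm q)\quad\text{if }\kappa<\kappa_*(\alpha),\qquad\qquad(\pm q',0)\text{ or }(0,\pm q')\quad\text{if }\kappa>\kappa_*(\alpha),
\]
see Theorem \ref{thm:main}. All eight phases coexist at some $\gamma=2+\kappa_*(\alpha)T+o(T)$. The function $\kappa_*$ changes sign exactly once, at some $\alpha_*$. On the degenerate line $\gamma=2$ the order is therefore axial for $\alpha<\alpha_*$ and diagonal for $\alpha>\alpha_*$. In the second case, temperature restores the four chiralities of the $J_1$-$J_3$ model. For no $\alpha\in(4,8)$ is a symmetric network of domains an equilibrium state as $T\to0$.

There are three main difficulties. First, the wave vector can move along $\cC$ while the energy density stays arbitrarily small, and the cost of doing so has to be separated from the thermal energy. Second, a wall cannot simply be erased, because it may carry vortices and the phases of the helices around it need not match. Third, the free energies of different phases have to be compared, up to surface order, in regions of arbitrary shape. In Pirogov--Sinai theory \cite{PS75,Za84} this is done by a cluster expansion, but here each phase has a massless spin-wave mode.

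\subsection{Heuristic connection to a multi-well energy and idea of the proof}

Let $\theta$ be the local wave vector. After integrating out the spin waves, one expects a weight $e^{-I(\theta)}$ with
\[
I(\theta)\sim\frac1T\int\dist(\theta,\cC)^2+|D\theta|^2\,dx+\int\big(f_\kappa(\theta)-\min f_\kappa\big)\,dx,
\]
where $f_\kappa$ is the spin-wave free energy. The first term is an Aviles--Giga energy. We will see that the second is a potential with four or eight wells. On a square of side $\ell$, a wrong direction costs $\ell^2$ and a wall costs $\ell/T$. We therefore work with blocks whose side $\ell$ is a large multiple of $1/T$.

Call a block good if a single well occupies all but a fraction $\eta$ of it, and bad otherwise. By the isoperimetric inequality, a bad block costs at least $c\sqrt\eta\,\ell/T$. A good block can be joined to an exact helix at the cost $C\eta\,\ell/T$, with the mismatch absorbed by vortices, in the spirit of the construction in \cite{Gi25}. The proof exploits the gap between $\sqrt\eta$ and $\eta$. The cluster expansion is replaced by an inequality for relative entropies, which makes no reference to the decay of correlations. The functional $I$ serves only as a motivation and is not used below.

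\subsection{Outline}

Section \ref{sec:main} contains the setting and the main theorem. In Section \ref{sec:prelim} we prove a rigidity estimate and find the minimizers of the spin-wave free energy. Section \ref{sec:lower} bounds the cost of bad blocks from below, and Section \ref{sec:upper} bounds partition functions from above. Long-range order is deduced in Section \ref{sec:order}.

\section{The mathematical setting and main result}\label{sec:main}

Fix $\alpha\in(4,8)$ and put $a=\alpha/4\in(1,2)$. We identify $S^1$ with the unit circle in $\mathbb C$ and write $\TT=\R/2\pi\Z$. The local wave vector $\theta(x)\in\TT^2$ of a spin field $u$ is defined by
\[
u(x+e_j)=e^{i\theta_j(x)}u(x),\qquad j=1,2.
\]
For $Q,Q'\in\TT^2$, $|Q-Q'|$ is the sum of the distances of their components. The set $\cC$ is a smooth, closed, strictly convex curve in $(-\frac\pi2,\frac\pi2)^2$. It contains the two four-point sets
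\[
\Kd=\{(\pm q,\pm q)\},\quad\cos q=\tfrac a2,\qquad\qquad\Ka=\{(\pm q',0),(0,\pm q')\},\quad\cos q'=a-1.
\]
Put $t_1=(2-a)^2$ and $q_t(s)=a^2(s^2-1)+4(s+1)+2t(1-s)$. For $0\le t\le t_1$ this polynomial in $s$ has positive coefficients. We define
\begin{equation}\label{eq:kappa}
\kappa_*=\kappa_*(\alpha)=\frac\alpha\pi\int_0^\infty\frac{(1-s)\arctan\sqrt s}{\sqrt{q_0(s)q_{t_1}(s)}\,\big(\sqrt{q_0(s)}+\sqrt{q_{t_1}(s)}\big)}\,ds.
\end{equation}
Fix a compact interval $J\subset\R$, possibly a single point, and let
\[
K=\Kd\ \text{ if }\max J<\kappa_*,\qquad K=\Ka\ \text{ if }\min J>\kappa_*,\qquad K=\Kd\cup\Ka\ \text{ if }\kappa_*\in J.
\]
A \emph{Gibbs state} for $(\kappa,T)$ is a solution of the DLR equations for $F_{\alpha,2+\kappa T}/T$, with the uniform measure on $S^1$ as a priori measure. \emph{Ergodic} means invariant and ergodic under the translations of $\Z^2$. We write $\mu(X)$ for expectations.

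\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $T_0=T_0(\alpha,J,\delta)>0$ such that the following holds for $0<T<T_0$.
\begin{enumerate}
\item For every $\kappa\in J$ and every ergodic Gibbs state $\mu$ for $(\kappa,T)$ there is $Q\in K$ with
\begin{equation}\label{eq:order}
\mu\big(|\theta(0)-Q|\big)\le\delta.
\end{equation}
\item If $\kappa_*\notin J$, then for every $\kappa\in J$ and each of the four points $Q\in K$ there is an ergodic Gibbs state satisfying \eqref{eq:order}.
\item There is $\kappa_T$ with $|\kappa_T-\kappa_*|\le\delta$ such that for each of the eight points $Q\in\Kd\cup\Ka$ there is an ergodic Gibbs state for $(\kappa_T,T)$ satisfying \eqref{eq:order}.
\end{enumerate}
Moreover, there is $\alpha_*\in(4\sqrt2,8)$ such that $\kappa_*(\alpha)$ has the sign of $\alpha-\alpha_*$.
\end{theorem}

\begin{proof}
Assertion (1) is Proposition \ref{prop:order}, and (2) and (3) are Proposition \ref{prop:coex}. The last assertion is part of Proposition \ref{prop:selection}.
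\end{proof}

\begin{remark}
By ergodic decomposition, every translation-invariant Gibbs state satisfies
\[
\sup_{x\in\Z^2}\mu\big(|\theta(x)-\theta(0)|\big)\le2\delta.
\]
Since $\theta$ is concentrated near $K$, the chirality $(\sin\theta_1,\sin\theta_2)$ has long-range order. This includes the case $\gamma=2$ for every $\alpha\in(4,8)$, also for $\alpha=\alpha_*$. We do not claim that the state in \eqref{eq:order} is unique for given $Q$. The temperature $T_0$ is not explicit, and a liquid at intermediate temperatures is not excluded.
\end{remark}

\subsection{Notation}

Throughout, $\kappa\in J$ and $T\le1/2$. The constants $c,C>0$ depend only on $\alpha$ and $J$. The symbol $o(1)$ refers to $T\to0$ and is uniform in $\kappa$ and in all sets, wave vectors and spin fields. Distances in $\Z^2$ are taken in the maximum norm. For $A\subset\Z^2$, $|A|$ is the number of sites and $P(A)$ the number of nearest-neighbor edges between $A$ and $A^c$. We write $N(x)=\{x,x\pm e_1,x\pm e_2\}$ and $\langle\cdot\rangle$ for the mean over a torus.

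Define
\begin{gather*}
\cL u(x)=\sum_{j=1}^2\big(u(x+e_j)+u(x-e_j)\big)-2a\,u(x),\qquad\cE_x=\tfrac12|\cL u(x)|^2,\\
h_x=\frac{\cE_x}T+\frac\kappa2\big(u(x+e_1)+u(x-e_1)\big)\cdot\big(u(x+e_2)+u(x-e_2)\big)+2|\kappa|\ \ge\ \frac{\cE_x}T.
\end{gather*}
Expanding the square shows that $\sum_xh_x$ equals $F_{\alpha,2+\kappa T}/T$ up to a constant per site. Let $\lambda$ be the product of the uniform probability measures on $S^1$. For finite $A$ put
\[
H_A=\sum_{N(x)\subset A}h_x,\qquad E_A=\sum_{N(x)\subset A}\cE_x,\qquad Z(A)=\int e^{-H_A}\,d\lambda\le1.
\]
For disjoint sets we have $Z(A\cup A')\le Z(A)Z(A')$. Hence the pressure $p=\lim|\Lambda|^{-1}\log Z(\Lambda)$ exists along squares $\Lambda$, and it is also the infimum over squares.

The \emph{frame} of $A$ is the set of its sites at distance at most $3$ from $A^c$. For $Q\in\cC$ let $s_Q(x)=e^{iQ\cdot x}$, so that $\cL s_Q=0$, and put
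\[
\Omega^Q_A=\{|u-s_Q|\le T\text{ on the frame of }A\},\qquad Z^Q(A)=\int_{\Omega_A^Q}e^{-H_A}\,d\lambda.
\]
Since $h_x$ is invariant under spin rotations, $Z^Q(A)$ is invariant under translations of $A$. If $|u-s_Q|\le T$ on $N(x)$, then $h_x\le C$. This gives $Z^Q(A)\ge T^{C|A|}$, so that $|p|\le C|\log T|$. It also gives
\begin{equation}\label{eq:super}
Z^Q(A)Z^Q(A')\le e^{CP(A)}Z^Q(A\cup A')\qquad\text{if }A\cap A'=\emptyset.
\end{equation}
Tiling a large square by copies of a given one and using \eqref{eq:super}, we obtain the first inequality in
\begin{equation}\label{eq:squares}
e^{-CP(\Lambda)}Z^Q(\Lambda)\le e^{p|\Lambda|}\le Z(\Lambda)\qquad\text{for every square }\Lambda.
\end{equation}

Finally, we will use the bounded quantities
\[
g_x=\sum_{j=1}^2|\theta(x+e_j)-\theta(x)|,\qquad D_x=g_x^2+\dist(\theta(x),\cC)^2,\qquad W_x=W(\theta(x)),
\]
where $W(Q)=\dist(Q,K)^2$. Every spin field, with or without vortices, satisfies
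\begin{equation}\label{eq:curl}
\theta_1(x+e_2)-\theta_1(x)=\theta_2(x+e_1)-\theta_2(x)\qquad\text{in }\TT.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

We first classify the fields of zero energy.

\begin{lemma}\label{lem:ground}
If $u:\Z^2\to S^1$ satisfies $\cL u=0$, then $u=u(0)s_Q$ for some $Q\in\cC$.
\end{lemma}

\begin{proof}
The distributional Fourier transform of $u$ is supported in $\cC$. Thus each row $n\mapsto u(n,m)$ has its spectrum in $[-q',q']$, and $q'<\pi/2$. Choose $\psi$ with $\hat\psi\in C_c^\infty((-\frac\pi2,\frac\pi2))$ and $\hat\psi=1$ near $[-q',q']$. Then $v(z)=\sum_nu(n,m)\psi(z-n)$ is entire of exponential type, is bounded on $\R$, has its spectrum in $[-q',q']$, and interpolates the row. The function $v(z)\overline{v(\bar z)}-1$ is bounded on $\R$, vanishes on $\Z$, and has its spectrum in a compact subset of $(-\pi,\pi)$. By the sampling theorem it vanishes identically. So $v$ has no zeros, and by Hadamard's factorization theorem it is an exponential.

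It follows that $\theta_1\in[-q',q']$ depends only on $x_2$. Likewise $\theta_2$ depends only on $x_1$. Both sides of \eqref{eq:curl} then equal a constant $k\in\TT$. The set $\theta_1(0)+k\Z$ lies in an arc of length less than $\pi$, so $k=0$. Hence $\theta$ is constant, and $\cL u=0$ forces it to lie in $\cC$.
\end{proof}

\begin{remark}
The restriction $\alpha>4$ is necessary in the lemma. For $0<a\le1$, every field $v(x_1)e^{ix_2\arccos a}$ with $|v|=1$ and $v(x_1+2)=-v(x_1)$ has zero energy.
\end{remark}

If $u=e^{i(\psi+Q\cdot x+\phi(x))}$ with a constant $\psi$ and a real function $\phi$, then
\begin{equation}\label{eq:lin}
\bar u\,\cL u(x)=2(\cos Q_1+\cos Q_2-a)+\cL_Q\phi(x)+O\big(\max_{N(x)}|\phi|^2\big),
\end{equation}
where
\[
\cL_Q\phi(x)=i\sum_j\cos Q_j\big(\phi(x+e_j)-2\phi(x)+\phi(x-e_j)\big)-\sum_j\sin Q_j\big(\phi(x+e_j)-\phi(x-e_j)\big).
\]
This expansion leads to a quantitative form of Lemma \ref{lem:ground}.

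\begin{proposition}\label{prop:rigid}
There is $c_0>0$ such that $D_x\le C\sum_ye^{-c_0|x-y|}\cE_y$ for every spin field and every $x$.
\end{proposition}

\begin{proof}
We claim that for some $n\in\mathbb N$, all spin fields satisfy
\begin{equation}\label{eq:half}
g_x\le n\max_{|y-x|\le n}|\cL u(y)|+\tfrac12\max_{|y-x|\le n}g_y.
\end{equation}
Otherwise, for each $n$ there is a field $u_n$ that violates \eqref{eq:half} at $x=0$. Let $Q_n$ and $\delta_n>0$ be its values of $\theta(0)$ and $g_0$. On $\{|y|\le n\}$ we have $|\cL u_n|\le\delta_n/n$ and $g_y\le2\delta_n$. By Lemma \ref{lem:ground}, a subsequence converges pointwise to a helix. Thus $Q_n\to Q\in\cC$ and $\delta_n\to0$.

Write $u_n=u_n(0)e^{i(Q_n\cdot x+\delta_n\phi_n)}$ with $\delta_n\phi_n\to0$ pointwise and $\phi_n(0)=\phi_n(e_1)=\phi_n(e_2)=0$. On any bounded set and for large $n$, the matrix of second forward differences of $\phi_n$ at $y$ has $\ell^1$-norm $g_y/\delta_n$. So a subsequence of $\phi_n$ converges to a function $\phi$ whose second differences are bounded and do not all vanish at $0$. Dividing \eqref{eq:lin} by $\delta_n$, we find that $\cL_Q\phi$ is a real constant.

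The symbol of $\operatorname{Im}\cL_Q$ vanishes only at the origin, because $\cos Q_j>0$. Since $\phi$ grows at most quadratically, it is a polynomial of degree at most two. Let $X$ be its Hessian. The real part of $\cL_Q\phi$ is constant, so $X$ annihilates the nonzero vector $(\sin Q_1,\sin Q_2)$. In particular $X$ is semidefinite. The imaginary part gives $\sum_j\cos Q_jX_{jj}=0$, and hence $X=0$. This contradiction proves \eqref{eq:half}.

Iterating \eqref{eq:half} gives $g_x\le n\sum_{k\ge0}2^{-k}\max_{|y-x|\le(k+1)n}|\cL u(y)|$. The bound for $g_x^2$ follows by the Cauchy--Schwarz inequality. To finish the proof, take the real part of $\bar u\cL u$ to obtain
\[
c\dist(\theta(x),\cC)\le|\cos\theta_1(x)+\cos\theta_2(x)-a|\le|\cL u(x)|+g_{x-e_1}+g_{x-e_2}.\qedhere
\]
\end{proof}

For $Q\in\cC$, the quadratic form $\frac12\sum_x|\cL_Q\phi(x)|^2$ has the symbol $2\omega_Q$, where
\[
\omega_Q(k)=\Big(\sum_j\cos Q_j(1-\cos k_j)\Big)^2+\Big(\sum_j\sin Q_j\sin k_j\Big)^2,\qquad c|k|^4\le\omega_Q(k)\le C.
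\]
We define the spin-wave free energies
\[
f(Q)=\tfrac12\langle\log\omega_Q\rangle,\qquad f_\kappa(Q)=f(Q)+2\kappa\cos Q_1\cos Q_2+2|\kappa|.
\]
Their minimizers can be found exactly, because $f$ is concave in a suitable variable.

\begin{proposition}\label{prop:selection}
For all $\kappa\in J$ and $Q\in\cC$ we have $f_\kappa(Q)-\min_\cC f_\kappa\ge c\,W(Q)$. There is $\alpha_*\in(4\sqrt2,8)$ such that $\kappa_*(\alpha)$ has the sign of $\alpha-\alpha_*$.
\end{proposition}

\begin{proof}
\textit{Step 1: An integral formula.} Put $t=(\cos Q_1-\cos Q_2)^2\in[0,t_1]$. We claim that
\begin{equation}\label{eq:f}
f(Q)=\log\frac a2+\frac1\pi\int_0^\infty\Big(\frac1s-\frac a{\sqrt{q_t(s)}}\Big)\arctan\sqrt s\,ds.
\end{equation}
The function
\[
m(z)=\Big\langle\log\Big|z-\sum_j(\cos Q_j\cos k_j+i\sin Q_j\sin k_j)\Big|\Big\rangle
\]
is real analytic for $z>a$ and decreases to $f(Q)$ as $z\downarrow a$. Let $y_j=\cos2Q_j$ and $\varrho(\psi)=y_1+y_2+2\sqrt{y_1y_2}\cos\psi$ for $\psi\in\TT$. The square root may be imaginary. In the definition of $m$, the coefficients of $e^{ik_j}$ and $e^{-ik_j}$ have product $y_j/4$. For large $z$, expanding the logarithm therefore gives
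\[
m(z)=\log z-\sum_{n\ge1}\frac{\binom{2n}n}{2n(2z)^{2n}}\sum_{j=0}^n\binom nj^2y_1^jy_2^{n-j}=\Big\langle\log\frac{z+\sqrt{z^2-\varrho}}2\Big\rangle.
\]
Here we used that the inner sum equals $\langle\varrho^n\rangle$, and that $\log\frac{1+\sqrt{1-4x}}2=-\sum_{n\ge1}\frac1{2n}\binom{2n}nx^n$.

On $\cC$ we have $y_1+y_2=a^2+t-2$ and $(y_1-y_2)^2=4a^2t$. Write $\zeta=1-\varrho/a^2=\zeta_0+\zeta_1\cos\psi$. Then
\[
\zeta_0=(2-t)/a^2>0,\qquad(s+\zeta_0)^2-\zeta_1^2=q_t(s)/a^2.
\]
Since $q_t(0)>0$ and $\zeta_1$ is real or purely imaginary, $\operatorname{Re}\zeta>0$. So the formula for $m$ continues analytically to $z>a$, with principal branches, and $f(Q)=\log\frac a2+\langle\log(1+\sqrt\zeta)\rangle$. Now \eqref{eq:f} follows from $\langle(s+\zeta)^{-1}\rangle=a/\sqrt{q_t(s)}$ and
\[
\log(1+\sqrt\zeta)=\frac1\pi\int_0^\infty\Big(\frac1s-\frac1{s+\zeta}\Big)\arctan\sqrt s\,ds.
\]
To check the last identity, note that both sides vanish at $0$ and have derivative $1/(2\sqrt\zeta(1+\sqrt\zeta))$.

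\textit{Step 2: The minimizers.} We have $2\cos Q_1\cos Q_2=(a^2-t)/2$, so $f_\kappa$ is a function of $t$. By \eqref{eq:f} and \eqref{eq:kappa},
\[
\frac{d^2f_\kappa}{dt^2}=-\frac{3a}\pi\int_0^\infty\frac{(1-s)^2\arctan\sqrt s}{q_t(s)^{5/2}}\,ds\le-c,\qquad f_\kappa|_{t=t_1}-f_\kappa|_{t=0}=\frac{t_1}2(\kappa_*-\kappa).
\]
Hence $f_\kappa$ exceeds its chord over $[0,t_1]$ by at least $c\,t(t_1-t)$. On $\cC$, $t$ is comparable to $\dist(Q,\Kd)^2$, and $t_1-t=4(1-\cos Q_1)(1-\cos Q_2)$ is comparable to $\dist(Q,\Ka)^2$. This gives the first assertion for each of the three choices of $K$.

\textit{Step 3: The sign of $\kappa_*$.} The derivatives of $q_0(s)$ and $q_{t_1}(s)$ with respect to $a$ are $2a(s^2-1)$ and $2a(s^2-1)+4(2-a)(s-1)$. Both have the sign of $s-1$. So the integrand in \eqref{eq:kappa} is strictly increasing in $a$ for every $s\ne1$. As $a\uparrow2$, both polynomials tend to $4s(s+1)$, and the integral tends to $+\infty$ by monotone convergence.

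The integrand also increases if $q_{t_1}$ is replaced by $q_0$. For $a=\sqrt2$ we have $q_0=2(s+1)^2$, so the integral is at most a positive multiple of
\[
\int_0^\infty\frac{(1-s)\arctan\sqrt s}{(1+s)^3}\,ds=\int_0^1\frac{1-s}{(1+s)^3}\Big(\arctan\sqrt s-\arctan\frac1{\sqrt s}\Big)ds<0.
\]
The second assertion follows by continuity.
\end{proof}

\section{Lower bound for the cost of bad blocks}\label{sec:lower}

\subsection{Spin-wave estimates}

Let $R=\lfloor T^{-1/100}\rfloor$. For a square $U$, $Q\in\cC$ and $m>0$, put
\[
\cG(\phi)=\frac12\sum_{N(x)\subset U}|\cL_Q\phi(x)|^2+m\sum_{x\in U}\phi(x)^2.
\]
If $u=e^{i(\psi+Q\cdot x+\phi)}$ with $|\phi|\le T^{2/5}$, then \eqref{eq:lin} gives
\begin{equation}\label{eq:taylor}
\frac{\cE_x}T=\frac{|\cL_Q\phi(x)|^2}{2T}+o(1),\qquad h_x=\frac{\cE_x}T+f_\kappa(Q)-f(Q)+o(1).
\end{equation}

\begin{lemma}\label{lem:gauss}
If $U$ has side $r\in[R/2,R]$ and $r^{-10}\le m\le r^{-1}$, then
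\begin{equation}\label{eq:gauss}
\int_{\R^U}e^{-\cG(\phi)/T}\prod_x\frac{d\phi(x)}{2\pi}=\exp\Big(|U|\Big(\frac12\log\frac T{8\pi}-f(Q)+o(1)\Big)\Big).
\end{equation}
The same holds if $\phi$ is set to zero on the frame and only the other variables are integrated. Moreover,
\begin{equation}\label{eq:p}
p\ge\frac12\log\frac T{8\pi}-\min_\cC f_\kappa-o(1).
\end{equation}
\end{lemma}

\begin{proof}
The periodic version of $\cG$ has the eigenvalues $2\omega_Q(k)+m$, with $k$ in the grid of mesh $2\pi/r$ in $\TT^2$. Since $c|k|^4\le\omega_Q\le C$, the mean of their logarithms tends to $\log2+2f(Q)$, uniformly in $Q$ and $m$. The term $k=0$ contributes $O(r^{-2}\log r)$ to this mean. Passing to $\cG$ is a perturbation of rank $O(r)$, and fixing the frame deletes $O(r)$ rows and columns. All spectra lie in $[m,C]$. By interlacing, the logarithm of the determinant changes by $O(r\log r)$. Since also $r|\log T|=o(r^2)$, both Gaussian formulas follow.

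For \eqref{eq:p}, take $r=R$, $m=1/R$, a minimizer $Q$ of $f_\kappa$, and $\phi=0$ on the frame. The Gaussian mean of $\sum\phi^2$ is at most $TR^3/2$. So at least half of the Gaussian integral comes from the set $\{\max|\phi|\le T^{2/5}\}$, where \eqref{eq:taylor} applies. Moving the spins of the frame by at most $T$ changes $H_U$ by $O(R)$, and the set of such moves has measure at least $T^{CR}$. Hence $|U|^{-1}\log Z^Q(U)$ is at least the right-hand side of \eqref{eq:p}. We conclude by \eqref{eq:squares}.
\end{proof}

We cannot charge a configuration for all of its energy, since the thermal energy is always present. The next estimate charges only the energy located where $\theta$ is away from $K$ or varies rapidly. Put
\[
b_y=\sum_xe^{-c_0|x-y|}(W_x+D_x)\le C,\qquad Y_S=\sup\Big(\sum_{x\in S}W_x+\frac1T\sum_{N(y)\subset S}b_y\cE_y\Big),
\]
where the supremum is over the spins outside $S$. Thus $Y_S\ge0$ depends only on the spins in $S$.

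\begin{proposition}\label{prop:spinwave}
There is $c_1>0$ such that for every finite $S\subset\Z^2$
\[
\int e^{c_1Y_S-H_S}\,d\lambda\le\exp\Big(p|S|+o(1)\Big(|S|+\frac{P(S)}T\Big)\Big).
\]
\end{proposition}

\begin{proof}
\textit{Step 1: A square $U$ of side $R$.} For small $c_1$ we have $c_1Y_U-H_U\le C|U|-E_U/(2T)$. So the set $\{E_U>TR^3\}$ contributes at most $e^{-R^3/4}\le e^{p|U|}$ to the integral.

Assume now that $E_U\le TR^3$. Let $U'\subset U''$ be the sets of sites at distance more than $\sqrt R$ and $\sqrt R/2$ from $U^c$, respectively. By Proposition \ref{prop:rigid}, $D_x\le CTR^3$ on $U''$, whatever the spins outside $U$ are. Place the origin in $U'$ and sum twice along lattice paths. We find $(\psi,Q)$ in a fixed $T$-net of $\TT\times\cC$, of cardinality at most $CT^{-2}$, such that on $U''$
\[
|\theta-Q|\le CR^{5/2}\sqrt T,\qquad u=e^{i(\psi+Q\cdot x+\phi)},\qquad|\phi|\le R^4\sqrt T\le T^{2/5}.
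\]
In particular $W_x=W(Q)+o(1)$ on $U''$ and $b_y\le CW(Q)+o(1)$ on $U'$. Consequently
\[
Y_U\le\big(CW(Q)+o(1)\big)\big(|U|+E_{U'}/T\big)+C(H_U-H_{U'}).
\]
Let $\cG$ be the form on $U'$ with $m=r^{-10}$, where $r$ is the side of $U'$. Its mass term is at most $CT$. If $c_1$ is small, then $\sigma=c_1(CW(Q)+o(1))\le1/2$, and \eqref{eq:taylor} yields
\[
c_1Y_U-H_U\le-(1-\sigma)\cG(\phi)/T+\big(\sigma-f_\kappa(Q)+f(Q)+o(1)\big)|U|.
\]
The factor $1-\sigma$ increases the Gaussian integral by at most $e^{\sigma|U|}$, and $|U\setminus U'||\log T|=o(|U|)$. By Lemma \ref{lem:gauss}, each point of the net therefore contributes at most
\[
\exp\big(|U|\,(p+\min f_\kappa-f_\kappa(Q)+2\sigma+o(1))\big).
\]
By Proposition \ref{prop:selection} this is at most $e^{(p+o(1))|U|}$ if $c_1$ is small. Summing over the net, we get $\int e^{c_1Y_U-H_U}d\lambda\le e^{(p+o(1))|U|}$.

\textit{Step 2: General sets.} Tile $\Z^2$ by squares of side $R$. Let $U$ range over those contained in $S$, and let $S_0$ be the rest of $S$. Then $|S_0|\le R^2P(S)$ and
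\[
Y_S\le\sum_UY_U+C\Big(H_S-\sum_UH_U\Big)+C|S_0|.
\]
For small $c_1$ it follows that $c_1Y_S-H_S\le\sum_U(c_1Y_U-H_U)+C|S_0|$. The integral over the squares factorizes. We conclude by Step 1 and $R^2(1+|p|)=o(1/T)$.
\end{proof}

\subsection{Entropies and the cost of walls}

The following lemma adapts the entropies of Jin and Kohn \cite{JK00} and of DeSimone, Kohn, M\"uller and Otto \cite{DKMO}, which were used for \eqref{eq:F} in \cite{CFO22}. Working on $\TT^2$ allows for arbitrary vortices. Taking the entropies constant near $K$ produces the weight that appears in $Y_S$.

\begin{lemma}\label{lem:entropy}
For $Q\in K$ and $j\in\{1,2\}$ there is a smooth map $\Sigma:\TT^2\to\R^2$ with $\Sigma=e_j$ near $Q$ and $\Sigma=0$ near $K\setminus\{Q\}$, such that every spin field satisfies
\[
\Big|\sum_{k=1}^2\big(\Sigma_k(\theta(x+e_k))-\Sigma_k(\theta(x))\big)\Big|\le C(W_x+D_x)D_x.
\]
\end{lemma}

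\begin{proof}
Let $\xi(s)$ be an arclength parametrization of $\cC$ and $\nu(s)$ a unit normal. No arc of $\cC$ is straight. So on each arc between consecutive points of $K$, the integral $\int v(s)\xi'(s)^\perp ds$ can be given any value in $\R^2$ by a smooth scalar function $v$ supported inside the arc. Hence there is a smooth periodic map $\Sigma_0(s)$ with the required values near $K$ and with $\Sigma_0'=v\,(\xi')^\perp$. Define
\[
\Sigma(\xi(s)+r\nu(s))=\Sigma_0(s)+r\,v(s)\nu(s)^\perp
\]
for small $|r|$, and extend $\Sigma$ smoothly. On $\cC$, the matrix $D\Sigma$ is $v$ times the rotation by $\pi/2$. Its symmetric part is therefore bounded by $C\dist(\cdot,\cC)$ everywhere.

By \eqref{eq:curl}, the representatives in $(-\pi,\pi]$ of $\theta_l(x+e_k)-\theta_l(x)$ form a symmetric matrix. By Taylor's formula, the left-hand side of the assertion is at most $C\dist(\theta(x),\cC)g_x+Cg_x^2\le CD_x$. It vanishes if $W_x+D_x\le c$, because $\Sigma$ is locally constant near $K$.
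\end{proof}

We now introduce two further scales. Let $w$ be a large integer and $\eta=1/w$. Given $M\ge1$, let $\ell$ be the smallest multiple of $4w$ with $\ell\ge M/T$. \emph{The parameters are chosen in the order $w$, $M$, $T$. The constants $c,C$ do not depend on them.}

The squares $wz+\{0,\dots,w-1\}^2$ and $\ell z+\{0,\dots,\ell-1\}^2$, $z\in\Z^2$, are called \emph{cells} and \emph{blocks}, respectively. Two sets \emph{touch} if their distance is at most $1$. For a square $B$ and odd $k$, $kB$ is the concentric square whose side is $k$ times as long.
\begin{itemize}
\item A cell $V$ has \emph{type} $Q\in K$ if $\sum_{\dist(x,V)\le2}|\theta(x)-Q|\le1$.
\item A block $B$ has \emph{type} $Q\in K$ if at most $\eta(\ell/w)^2$ cells in $3B$ fail to have type $Q$.
\item A block without a type is \emph{bad}. A set of blocks is bad if all its members are.
\end{itemize}
For large $w$, types are unique, and touching blocks cannot have different types. The type of a cell depends only on the spins within distance $3$ of it, and the type of $B$ only on the spins in $5B$.

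\begin{proposition}\label{prop:wall}
There is $c_2>0$ with the following property. For every large $w$ there is $M$ such that, for all $T$ and all spin fields, every bad block $B$ satisfies
\[
\sum_{x\in3B}\Big(W_x+\frac1T(W_x+D_x)D_x\Big)\ge c_2\sqrt\eta\,\frac\ell T.
\]
\end{proposition}

\begin{proof}
Fix $w$ and suppose that there is a sequence of counterexamples with $M\to\infty$. We suppress its index. Then $\ell T\to\infty$, and with sums over $3B$,
\begin{equation}\label{eq:contra}
\ell^{-2}\sum(W_x+D_x^2)\to0,\qquad\ell^{-1}\sum(W_x+D_x)D_x\le c_2\sqrt\eta.
\end{equation}
Rescale $3B$ to $O=(0,3)^2$ and regard $\theta$ as piecewise constant. Let $\chi_Q$ be the indicator function of the set where $Q$ is the point of $K$ closest to $\theta$, with ties broken in a fixed way.

Take $\Sigma$ from Lemma \ref{lem:entropy}. Let $\Sigma^\ell$ be the vector field whose $k$-th component interpolates $\Sigma_k(\theta)$ linearly in the direction $e_k$ and is piecewise constant in the other direction. By \eqref{eq:contra},
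\[
\|\operatorname{div}\Sigma^\ell\|_{L^1(O)}\le Cc_2\sqrt\eta,\qquad\Sigma^\ell-\chi_Qe_j\to0\quad\text{in }L^2(O).
\]
The space $L^1(O)$ embeds compactly in $W^{-1,3/2}(O)$. So $\partial_1\chi_Q$ and $\partial_2\chi_Q$ are precompact in $W^{-1,3/2}(O)$. Ne\v cas' inequality (see \cite{AG94}) states that $\|\chi\|_{L^{3/2}}\le C\|\nabla\chi\|_{W^{-1,3/2}}$ for functions of mean zero. It shows that $\chi_Q$ is precompact in $L^{3/2}(O)$.

Along a subsequence, $\theta$ thus converges in $L^1$ to a map $\theta_\infty:O\to K$ whose level sets have perimeter at most $Cc_2\sqrt\eta$ in $O$. By the relative isoperimetric inequality, each level set or its complement has area at most $Cc_2^2\eta$. Choose $c_2$ so that this is at most $\eta/2$. Since there are at most eight level sets, there is $Q\in K$ such that $\{\theta_\infty\ne Q\}$ has area at most $\eta/2$.

Assign to each cell $V$ the mean of $|\theta-Q|$ over $\{\dist(\cdot,V)\le2\}$. The resulting piecewise constant functions converge in $L^1(O)$ to $|\theta_\infty-Q|$. They exceed $(w+4)^{-2}$ on the cells that do not have type $Q$. Hence these cells eventually cover an area less than $\eta$. This means that $B$ has type $Q$, a contradiction.
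\end{proof}

From now on $M=M(w)$ is as in Proposition \ref{prop:wall}. The two preceding propositions combine to a Peierls condition.

\begin{proposition}\label{prop:peierls}
There is $c_3>0$ such that the following holds with $\tau=c_3\sqrt\eta\,\ell/T$, if $T$ is small depending on $w$. Let $A$ be finite, and let $\Gamma$ be a set of blocks with $S:=\bigcup_{B\in\Gamma}5B\subset A$. Then
\[
\int_{\{\Gamma\text{ bad}\}}e^{-H_A}\,d\lambda\le Z(A\setminus S)\,e^{p|S|-2\tau\#\Gamma}.
\]
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is bad, and sum Proposition \ref{prop:wall} over $B\in\Gamma$. Each site is counted at most nine times. Estimate the last factor $D_x$ by Proposition \ref{prop:rigid}. If $x\in3B$ and $N(y)\not\subset S$, then $|x-y|\ge\ell$. Thus
\[
c_2\sqrt\eta\,\frac\ell T\,\#\Gamma\le CY_S+\frac CT|S|e^{-c\ell}.
\]
We have $|S|\le25\ell^2\#\Gamma$, $P(S)\le20\ell\#\Gamma$ and, for small $T$, $\ell\le2M/T$. So $c_1Y_S\ge3\tau\#\Gamma$ for a suitable $c_3$, and the error term in Proposition \ref{prop:spinwave} is at most $\tau\#\Gamma$. It remains to use $H_A\ge H_S+H_{A\setminus S}$ and that proposition.
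\end{proof}

Note that $\tau\to\infty$ as $T\to0$ for fixed $w$.

\section{Upper bound for the partition function}\label{sec:upper}

To apply Proposition \ref{prop:peierls} we have to bound $Z(A\setminus S)$, with an error smaller than the cost of the bad blocks. We first treat configurations that are mostly of one type and then reduce the general case to these. Throughout this section, $T$ is small depending on $w$.

\subsection{Configurations that are mostly of one type}

Fix $Q\in K$. For a finite union of cells $G$, let $\partial G$ be the set of its cells that touch $G^c$, and let $G^\circ$ be the union of its other cells. Then $\#\partial G\le C\eta P(G)$. Let $n_Q(G)$ be the number of cells in $\partial G$ that do not have type $Q$. Define a function $\Phi_G^Q$ of the spins in $G^\circ$ by
\[
e^{-\Phi^Q_G}=\int\mathbf 1_{\Omega_G^Q}\,e^{-(H_G-H_{G^\circ})}\,d\lambda_{G\setminus G^\circ},
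\]
where only the spins in $G\setminus G^\circ$ are integrated. This is the free energy of joining a configuration to the helix $s_Q$.

\begin{lemma}\label{lem:glue}
Every spin field on $\Z^2$ satisfies $\Phi_G^Q\le\frac CT\big(\eta P(G)+w\,n_Q(G)\big)$.
\end{lemma}

\begin{proof}
Write $u=vs_Q$. Let $\chi(x)=\min\{1,(\dist(x,G^c)-3)_+/(w-3)\}$, which is $0$ on the frame and $1$ on $G^\circ$. For $\psi\in[\frac\pi2,\frac{3\pi}2]$ let $\arg_\psi$ be the argument with values in $(\psi-2\pi,\psi]$. Put $\tilde v=1$ on the cells of $\partial G$ that do not have type $Q$, and
\[
\tilde v=\exp(i\chi\arg_\psi v)\qquad\text{on the rest of }G.
\]
The field $\tilde u=\tilde vs_Q$ equals $u$ on $G^\circ$ and $s_Q$ on the frame. Since $\cL s_Q=0$, we have $\cE_x(\tilde u)\le C\sum_{y\in N(x)}|\tilde v(y)-\tilde v(x)|^2$.

Consider the terms of $E_G(\tilde u)-E_{G^\circ}(\tilde u)$. Those for which $N(x)$ meets a cell of $\partial G$ not of type $Q$ contribute at most $Cw\,n_Q(G)$, because they vanish when $N(x)$ lies inside that cell. For each other term, $N(x)$ meets a cell of $\partial G$ of type $Q$.

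Choose $\psi$ uniformly at random. The shorter arc from $v(y)$ to $v(y+e_j)$ has length $|\theta_j(y)-Q_j|$, and it contains $e^{i\psi}$ with probability at most $|\theta_j(y)-Q_j|/\pi$. If it does not, then $|\tilde v(y+e_j)-\tilde v(y)|\le|\theta_j(y)-Q_j|+C/w$. For every edge in the remaining terms, the mean of $|\tilde v(y+e_j)-\tilde v(y)|^2$ is therefore at most $C(|\theta(y)-Q|+w^{-2})$. By the definition of type, these means add up to at most $C$ per cell. So for some $\psi$,
\[
E_G(\tilde u)-E_{G^\circ}(\tilde u)\le C\big(\#\partial G+w\,n_Q(G)\big).
\]
Now restrict the integral defining $\Phi_G^Q$ to spins within distance $T$ of $\tilde u$. The bounded part of $h_x$, the variation of $H_G$ on this set, and the measure of this set together add at most $Cw^2|\log T|\le1/T$ per cell of $\partial G$.
\end{proof}

Let $\cN_G^Q$ be the total area of the cells in $(G^\circ)^\circ$ that do not have type $Q$. It depends only on the spins in $G^\circ$. In the next estimate it is essential that $p$ is the exact pressure and that no error of volume order appears.

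\begin{proposition}\label{prop:onephase}
Let $G$ be a union of cells contained in a square $\Lambda$ of cells whose side is $L\ge\max\{w^2,P(G)\}$. Then
\[
\int_{\{\cN_G^Q\le8\eta|G|\}}e^{-H_{G^\circ}-\Phi_G^Q}\,d\lambda\le\exp\Big(p|G|+C\eta\frac LT\Big).
\]
\end{proposition}

\begin{proof}
We drop the superscript $Q$ from $\cN$ and $\Phi$. For $\rho\ge0$ and a finite union of cells $A$ put
\[
Z_\rho(A)=\int_{\Omega^Q_A}e^{-H_A-\rho\cN_A}\,d\lambda=\int e^{-H_{A^\circ}-\Phi_A-\rho\cN_A}\,d\lambda.
\]
We will obtain the upper bound for $G$ from a lower bound for $G'=\Lambda\setminus G$. Note that $P(G')\le5L$.

\textit{Step 1: Choice of $\rho$.} Let $\mu$ be the probability measure on the spins in $\Lambda$ that corresponds to $Z_\rho(\Lambda)$. Fields within distance $T$ of $s_Q$ have $\cN_\Lambda=0$. Hence $Z_\rho(\Lambda)\ge T^{C|\Lambda|}$ for all $\rho$, and $\mu(\cN_\Lambda)\to0$ as $\rho\to\infty$. By continuity we can choose $\rho\ge0$ such that
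\[
\mu(\cN_\Lambda)\le8\eta|\Lambda|,\qquad\text{with equality if }\rho>0.
\]
Jensen's inequality and \eqref{eq:squares} give
\begin{equation}\label{eq:jensen}
\log Z_\rho(\Lambda)+8\eta\rho|\Lambda|\le\log Z^Q(\Lambda)\le p|\Lambda|+CL.
\end{equation}
Since $Z^Q(\Lambda)\le1$, it follows that $\eta\rho\le C|\log T|$. In particular $1+\rho w\le\eta/T$.

\textit{Step 2: A lower bound for $G'$.} Tile $\Z^2$ by translates of $\Lambda$. On the tiles, put independent copies of the field $u\bar s_Q$ sampled from $\mu$. Shift the result by $z\in w\Z^2/L\Z^2$ and multiply it by $s_Q$. Let $\nu_z$ be the law of the spin field so obtained, and let $\bar\nu$ be the average of $\nu_z$ over $z$. Write $\Ent$ for the relative entropy with respect to $\lambda$. By the Gibbs variational inequality,
\begin{equation}\label{eq:var}
-\log Z_\rho(G')\le\nu_z\big(H_{G'^\circ}+\rho\cN_{G'}+\Phi_{G'}\big)+\Ent(\nu_z|_{G'^\circ}).
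\end{equation}
We average this over $z$. As $z$ varies, a given cell takes each position in the tile exactly once. The terms $h_x$ that involve two or more tiles only see frames, so they are bounded. With $\vartheta=|G'|/|\Lambda|$ we obtain
\[
\bar\nu(H_{G'^\circ})\le\vartheta\,\mu(H_\Lambda)+CL,\qquad\bar\nu(\cN_{G'})\le\vartheta\,\mu(\cN_\Lambda)+CwL.
\]
Under $\bar\nu$, a given cell fails to have type $Q$ with probability at most $8\eta+8w/L\le16\eta$. So Lemma \ref{lem:glue} gives $\bar\nu(\Phi_{G'})\le C\eta L/T$.

For the entropy we use the argument behind Shearer's inequality \cite{CGFS}. Order the cells of $\Lambda$. Let $\sigma_V\ge0$ be the conditional relative entropy under $\mu$ of the spins in $V$, given the spins in the preceding cells. By the chain rule, $\sum_V\sigma_V=\Ent(\mu)$. By convexity, conditioning on fewer cells can only decrease a conditional relative entropy. So the marginal of $\mu$ on any family of cells has relative entropy at most the sum of the corresponding $\sigma_V$. The tiles are independent, and therefore the average over $z$ of the last term in \eqref{eq:var} is at most $\vartheta\Ent(\mu)$.

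Since $\mu(H_\Lambda+\rho\cN_\Lambda)+\Ent(\mu)=-\log Z_\rho(\Lambda)$, we have shown that
\begin{equation}\label{eq:compl}
\log Z_\rho(G')\ge\vartheta\log Z_\rho(\Lambda)-C\eta L/T.
\end{equation}

\textit{Step 3: Conclusion.} We have $\cN_\Lambda\le\cN_G+\cN_{G'}+CwL$. As in \eqref{eq:super}, it follows that
\[
Z_\rho(G)Z_\rho(G')\le e^{C(1+\rho w)L}Z_\rho(\Lambda).
\]
Together with \eqref{eq:compl} and \eqref{eq:jensen}, this gives
\[
\log Z_\rho(G)+8\eta\rho|G|\le\frac{|G|}{|\Lambda|}\big(\log Z_\rho(\Lambda)+8\eta\rho|\Lambda|\big)+C\eta\frac LT\le p|G|+C\eta\frac LT.
\]
The integral in the statement is at most $e^{8\eta\rho|G|}Z_\rho(G)$.
\end{proof}

\subsection{General configurations}

We need a standard consequence of the rarity of bad blocks. Connectedness of sets of blocks refers to touching. We use the following fact. If a set of blocks separates two blocks inside a square, then so does one of its connected components. This follows from \cite[Lemma 2]{Ti13}, since the cycle space of the touching graph of a square is generated by triangles.

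\begin{lemma}\label{lem:sparse}
Consider a square of $r\times r$ blocks, $r\ge1$. Let $\mu$ be a probability measure with $\mu(\Gamma\text{ bad})\le e^{-\tau\#\Gamma}$ for all sets $\Gamma$ of blocks in this square. Then, with probability at least $1-e^{-c\eta\tau r}$, all but at most $\eta r^2/9$ of its blocks have one and the same type.
\end{lemma}

\begin{proof}
Call the connected components of the set of bad blocks in the square \emph{contours}. There are at most $r^2C^k$ connected sets of $k$ blocks. So the probability that some contour has more than $r$ blocks is at most $e^{-\tau r/2}$.

Let $X$ be the sum of $(\#\Gamma)^2$ over the contours $\Gamma$ with $\#\Gamma\le r$. Distinct contours are disjoint. Expanding a product over the connected sets with at most $r$ blocks, we get
\[
\mu\big(e^{\tau X/(2r)}\big)\le\prod_\Gamma\Big(1+\big(e^{\tau(\#\Gamma)^2/(2r)}-1\big)e^{-\tau\#\Gamma}\Big)\le\exp\Big(\frac{\tau r}2\sum_{k\ge1}C^kk^2e^{-\tau k/2}\Big)\le e^{\eta\tau r/36}.
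\]
Hence $\mu(X>\eta r^2/9)\le e^{-\eta\tau r/36}$.

Outside these two events, the bounding rectangles of the contours cover at most $\eta r^2/9$ blocks, and their sides are shorter than $r$. The complement of each such rectangle in the square is connected. So two blocks outside all rectangles are not separated by any single contour. They are therefore joined by a chain of blocks that are not bad, and they have the same type.
\end{proof}

We can now prove the main estimate of this section.

\begin{proposition}\label{prop:upper}
If $w$ is large and $T$ is small depending on $w$, then every finite union of blocks $A$ satisfies
\[
Z(A)\le\exp\Big(p|A|+\frac\tau{20\ell}P(A)\Big).
\]
\end{proposition}

\begin{proof}
Suppose that $A$ is a counterexample with the fewest blocks. Then $A$ is nonempty. It is connected, because $Z$ is submultiplicative and $P$ is additive over components. Let $n=P(A)/\ell$ and $\mu_A=Z(A)^{-1}e^{-H_A}\lambda$.

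\textit{Step 1: Bad blocks are rare under $\mu_A$.} Let $\Gamma\ne\emptyset$ and $S$ be as in Proposition \ref{prop:peierls}. The assertion holds for $A\setminus S$ and fails for $A$, and $P(A\setminus S)\le P(A)+20\ell\#\Gamma$. Hence
\begin{equation}\label{eq:rare}
\mu_A(\Gamma\text{ bad})\le\frac{Z(A\setminus S)}{Z(A)}\,e^{p|S|-2\tau\#\Gamma}\le e^{-\tau\#\Gamma}.
\end{equation}

\textit{Step 2: A Whitney decomposition.} Consider the dyadic squares of blocks $\Delta$ that are maximal subject to $7\Delta\subset A$. Let $r_\Delta\in\{1,2,4,\dots\}$ be the side of $\Delta$, measured in blocks. These Whitney squares are disjoint and cover exactly the blocks $B$ with $7B\subset A$, that is, all but $Cn$ blocks of $A$. They have three further properties.
\begin{enumerate}
\item[(a)] For each $r$ there are at most $Cn$ of them with side $r$. Indeed, each lies within $Cr$ blocks of one of the $n$ block sides that form the boundary of $A$.
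\item[(b)] If $\Delta$ and $\Delta'$ touch, then $r_{\Delta'}\le2r_\Delta$. Otherwise the dyadic parent $\hat\Delta$ of $\Delta$ would satisfy $7\hat\Delta\subset7\Delta'$.
\item[(c)] If $r_\Delta\ge2$, every block $B$ touching $\Delta$ is covered, because $7B\subset7\Delta$.
\end{enumerate}
Give $\Delta$ the \emph{label} $Q$ if at most $\eta r_\Delta^2$ blocks of $3\Delta$ fail to have type $Q$. Touching squares cannot have different labels: the smaller one lies in the triple of the larger one, and (b) and $5\eta<1$ apply. By \eqref{eq:rare} and Lemma \ref{lem:sparse}, $\Delta$ is unlabeled with probability at most $e^{-c\eta\tau r_\Delta}$. By (a) and Markov's inequality, the event
\begin{equation}\label{eq:event}
\sum_{\Delta\text{ unlabeled}}r_\Delta^2\le\eta n
\end{equation}
has $\mu_A$-probability at least $1/2$.

On this event, let $G_Q$ be the union of the squares with label $Q$. These sets do not touch each other, and they cover all but $Cn$ blocks of $A$. So they have total perimeter at most $CP(A)$ and at most $Cn$ components. By (a), the number of possible families of unlabeled squares is at most $e^n\prod_\Delta(1+e^{-r_\Delta^2})\le e^{Cn}$. Labels are constant on components. Hence there are at most $e^{Cn}$ possibilities for $(G_Q)_{Q\in K}$.

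\textit{Step 3: Selection of a boundary layer.} Assume \eqref{eq:event}. Call a block of $G_Q$ a \emph{rim block} if it touches $G_Q^c$. There are at most $Cn$ rim blocks, and at most $C\eta n$ of them touch an unlabeled square. By (c), each of the others is itself a Whitney square with label $Q$, and so it has type $Q$. Thus the rim blocks contain at most $C\eta n(\ell/w)^2$ cells that do not have the type given by their label.

For $s\in\{0,w,\dots,\ell/4-w\}$ let $G_Q^s=\{x:\dist(x,G_Q^c)>s\}$. This is a union of cells with $P(G_Q^s)\le CP(A)$ and $|G_Q^s|\ge|G_Q|/4$. The layers $\partial G_Q^s$ are disjoint and lie in the rim blocks. So for some $s$ and all $Q$ we have $w\,n_Q(G_Q^s)\le C\eta P(A)$. Moreover, by the definitions of label and type, the cells of $G_Q$ that do not have type $Q$ have total area at most $2\eta|G_Q|$. Using Lemma \ref{lem:glue}, we obtain for this $s$
\begin{equation}\label{eq:conditions}
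\Phi^Q_{G_Q^s}\le C\eta\frac{P(A)}T\qquad\text{and}\qquad\cN^Q_{G_Q^s}\le8\eta|G_Q^s|\qquad\text{for all }Q\in K.
\end{equation}

\textit{Step 4: Conclusion.} Fix $(G_Q)$ and $s$, and put $A_0=A\setminus\bigcup_QG_Q^s$. Then $H_A\ge H_{A_0}+\sum_QH_{(G_Q^s)^\circ}$. The conditions \eqref{eq:conditions} for a given $Q$ involve only the spins in $(G_Q^s)^\circ$. So the integral of $e^{-H_A}$ over the set \eqref{eq:conditions} is at most
\[
Z(A_0)\prod_{Q\in K}\Big(e^{C\eta P(A)/T}\int_{\{\cN^Q_{G^s_Q}\le8\eta|G_Q^s|\}}\exp\big(-H_{(G_Q^s)^\circ}-\Phi^Q_{G_Q^s}\big)\,d\lambda\Big).
\]
Since $A$ is connected, Proposition \ref{prop:onephase} applies to each factor with some $L\le CP(A)$. Since $|A_0|\le C\ell P(A)$ and $P(A_0)\le CP(A)$, Proposition \ref{prop:spinwave} gives $Z(A_0)\le\exp(p|A_0|+\eta P(A)/T)$. Summing over $(G_Q)$ and $s$, we find
\[
Z(A)\le2\ell e^{Cn}\exp\Big(p|A|+C\eta\frac{P(A)}T\Big)\le\exp\Big(p|A|+C_*\eta\frac{P(A)}T\Big),
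\]
with $C_*$ independent of $w$, $M$ and $T$. Recall that $\tau/(20\ell)=c_3\sqrt\eta/(20T)$. If $w$ is so large that $C_*\eta\le c_3\sqrt\eta/20$, then $A$ is not a counterexample.
\end{proof}

\section{Long-range order and coexistence}\label{sec:order}

\begin{proposition}\label{prop:order}
Assertion (1) of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $w$ be large, let $T$ be small depending on $w$, and let $\mu$ be an ergodic Gibbs state.

\textit{Step 1: The Peierls estimate in infinite volume.} Let $\Lambda$ be a square of blocks with side $L$. By the DLR equations, the marginal of $\mu$ on $\Lambda$ has density at most $e^{CL/T}Z(\Lambda)^{-1}e^{-H_\Lambda}$. Propositions \ref{prop:peierls} and \ref{prop:upper} and the second inequality in \eqref{eq:squares} give
\begin{equation}\label{eq:box}
\mu(\Gamma\text{ bad})\le e^{CL/T-\tau\#\Gamma}\qquad\text{whenever }\bigcup_{B\in\Gamma}5B\subset\Lambda.
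\end{equation}
To remove the boundary term, fix a finite set of blocks $\Gamma$. Choose disjoint translates $\Gamma_1,\dots,\Gamma_k$ of it to which \eqref{eq:box} applies, with $k$ of order $L^2$. For $t>0$, expanding the product gives
\[
\mu\Big(\prod_{i=1}^k\big(1+t\,\mathbf 1_{\{\Gamma_i\text{ bad}\}}\big)\Big)\le e^{CL/T}\big(1+te^{-\tau\#\Gamma}\big)^k.
\]
By Jensen's inequality and translation invariance, the logarithm of the left-hand side is at least $k\,\mu(\Gamma\text{ bad})\log(1+t)$. Divide by $k$, let $L\to\infty$, and then let $t\to0$. This yields $\mu(\Gamma\text{ bad})\le e^{-\tau\#\Gamma}$.

\textit{Step 2: Conclusion.} On a block of type $Q$, the mean of $|\theta-Q|$ is at most $C\eta$. By Step 1 and Lemma \ref{lem:sparse}, the probability of
\[
\min_{Q\in K}\frac1{|\Lambda|}\sum_{x\in\Lambda}|\theta(x)-Q|\le C\eta
\]
tends to $1$ as $L\to\infty$. By the ergodic theorem, the left-hand side converges in probability to $\min_{Q\in K}\mu(|\theta(0)-Q|)$. It remains to take $w$ so large that $C\eta\le\delta$.
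\end{proof}

For the remaining assertions we use three standard facts about continuous finite-range interactions with compact spins, see \cite[Chapters 4, 5 and 14]{Ge11}. Translation-invariant Gibbs states exist. Each of them is a mixture of ergodic Gibbs states. A weak limit of Gibbs states for $(\kappa_n,T)$ with $\kappa_n\to\kappa$ is a Gibbs state for $(\kappa,T)$.

\begin{proposition}\label{prop:coex}
Assertions (2) and (3) of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
The rotation of the lattice by $\pi/2$ maps an ergodic Gibbs state satisfying \eqref{eq:order} to one satisfying \eqref{eq:order} with $Q$ rotated. It permutes the points of $\Kd$ cyclically, and likewise those of $\Ka$. So (2) follows from (1).

For (3), let $T$ be so small that (1) holds for $J'=[\kappa_*-\delta,\kappa_*+\delta]$ and for each of its two endpoints separately. Let $J_{\mathrm{diag}}$ be the set of $\kappa\in J'$ for which some ergodic Gibbs state satisfies \eqref{eq:order} with $Q\in\Kd$, and define $J_{\mathrm{ax}}$ in the same way. By (1), these two sets cover $J'$, with $\kappa_*-\delta\in J_{\mathrm{diag}}$ and $\kappa_*+\delta\in J_{\mathrm{ax}}$. Both sets are closed. Indeed, \eqref{eq:order} passes to a subsequential weak limit, and then to at least one of its ergodic components. Since $J'$ is connected, there is $\kappa_T\in J_{\mathrm{diag}}\cap J_{\mathrm{ax}}$. Rotating the two corresponding states gives all eight.
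\end{proof}

\end{document}
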